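\documentclass[a4paper]{article}

\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{corollary}[theorem]{COROLLARY}
\newtheorem{proposition}[theorem]{PROPOSITION}
\newtheorem{problem}[theorem]{PROBLEM}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{DEFINITION}
\newtheorem{example}[theorem]{EXAMPLE}

\newcommand{\Claim}[1]{\par\medskip\noindent{\bf Claim #1. }}
\newcommand{\pfclaim}{\par\noindent{\bf Proof of claim. }}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\E}{\mathrel{E}}

\title{Sierpi\'nski's problem on invariant measures\\
for Souslin groups of transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when Lebesgue measure, or any $\sigma$-finite Borel measure, has a
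maximal extension invariant under a given Souslin group of measure-preserving
maps. This covers all Borel actions of Polish groups. A maximal extension must
measure every set, and there is none unless the group has a fundamental domain.
The main tool is an extension theorem for abstract groups of permutations, proved
in ZFC by a reduction to countable equivalence classes.
\end{abstract}

\paragraph{Keywords.}
Maximal invariant measure; extension of Lebesgue measure; Polish group action.

\noindent{\bf MSC2020 classification.}
Primary: 28C10. Secondary: 03E15, 28A12, 28D15.

\section{Introduction}

How far can Lebesgue measure be extended without losing its symmetries?
Sierpi\'nski asked (see \cite{Szp35}) whether it has a maximal countably additive
extension that is invariant under isometries. The same question can be put for any
group $G$ of measure-preserving transformations, and it is pursued in this
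generality in \cite{Cie90,KZ91,Zak90}. For large non-algebraic groups, such as the
volume-preserving homeomorphisms or diffeomorphisms of $\R^n$, it seems to have had
no answer in ZFC.

To see what kind of answer can be hoped for, call a measure \emph{universal} if it
is defined on all subsets of the space. A universal measure is certainly maximal.
Lebesgue measure has no universal extension under the continuum hypothesis
\cite{BK29}, but it is consistent, relative to a measurable cardinal, that it has
one \cite{Sol71}. So for very small groups $G$ we cannot expect to rule out maximal
extensions. The real issue is whether invariance can bring the process of extension
to a halt \emph{before} every set has been measured. For abstract measures it can:
the co-countable measure on $\omega_1$ is not universal, yet it has no proper
extension invariant under all permutations.

A good deal is known for particular groups. Pkhakadze \cite{Pkh58} and Hulanicki
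\cite{Hul62} answered Sierpi\'nski's question negatively under set-theoretic
hypotheses that exclude universal extensions. These hypotheses were removed by
Kharazishvili \cite{Kha77} for the line, and by Ciesielski and Pelc \cite{CP85}
for $\R^n$; see \cite{Cie89} for an account. Zakrzewski \cite{Zak90} treated
arbitrary groups of isometries, obtaining a proper invariant extension whenever the
points with uncountable orbits do not form a null set. Ciesielski \cite{Cie90}
obtained one for groups generated by rational bijections of $\R^n$, provided that
they contain uncountably many rational maps, any two of which agree only on a null
set. There are parallel results for translations on abelian groups \cite{Pel84} and
solvable groups \cite{Kha05}. Countable groups were studied by Krawczyk and
Zakrzewski \cite{KZ91}, who showed among other things that Lebesgue measure has no
maximal extension invariant under the rational translations.

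The usual ZFC method for uncountable groups is to cover the space by countably many
sets, any one of which can be made null. These sets are built from the algebraic
structure of the transformations, and homeomorphisms offer no such structure.

Here we proceed differently. We assume that no further null sets can be added to a
measure, and study partitions of the space with the property that each
transformation keeps almost every point in its own class. A L\"owenheim--Skolem
argument, carried out inside each class, refines any such partition to one with
classes of smaller cardinality. After finitely many refinements a non-null set of
points have countable classes, and this is incompatible with $\sigma$-finiteness if
$G$ is rich enough. The outcome is theorem~\ref{thm:ext}: \emph{if $G$ is
uncountable and has $|G|$ elements that act differently at the points of a non-null
set, then a non-zero $\sigma$-finite $G$-invariant measure is never maximal.}
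Nothing is assumed about the other elements of $G$. So the theorem applies to every
group of Borel automorphisms of $\R^n$ that contains the translations.

We then turn to \emph{Souslin} groups: those forming an analytic set in the topology
of convergence in measure. All Borel actions of Polish groups are of this kind. A
perfect-set argument shows that a Souslin group either satisfies the hypothesis of
theorem~\ref{thm:ext} or has, up to null sets, the orbits of a countable group. This
gives a complete answer for such groups (theorems~\ref{thm:universal}
and~\ref{thm:main}). \emph{Every maximal invariant extension of a $\sigma$-finite
Borel measure $\lambda$ is universal. One exists if and only if the group has a
fundamental domain and $\lambda$ has some universal extension.} In particular, there
is none for an ergodic action on an atomless space.

We do not settle the question for all groups without a definability assumption. In
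that direction the results of \cite{Cie90,Zak90}, which allow non-Souslin groups of
algebraic maps, are not subsumed by ours.

\subsection{Layout of paper}

\S\ref{sec:defs} fixes terminology and isolates the consequence of maximality that
we use. \S\ref{sec:reduction} carries out the reduction to countable classes and
proves the extension theorem. \S\ref{sec:translations} gives its first applications,
and shows that its cardinality hypothesis cannot be dropped. Up to that point, the
main arguments involve no topology. Souslin groups are dealt with in
\S\ref{sec:souslin}, and \S\ref{sec:conc} lists two open problems.

\section{Basic definitions}\label{sec:defs}

The material in this section is standard, but the proofs are short and we include
them.

\subsection{Conventions}

All arguments take place in ZFC. Finite sets count as countable, and $|A|$ is the
cardinality of~$A$. Throughout, $X$ is a set and $G$ is a group of permutations
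of~$X$. For $K\subseteq G$ and $A\subseteq X$ we put
$KA=\{kx:k\in K,\ x\in A\}$, and we write $Kx$ for $K\{x\}$ and $gA$ for $\{g\}A$.
The class of $x$ under an equivalence relation $E$ is $[x]_E$. Measures are
countably additive.

\subsection{Measures and extensions}

\begin{definition}
A \emph{$G$-measure} is a non-zero $\sigma$-finite measure $\mu$, defined on a
$\sigma$-algebra $\mathcal S$ of subsets of $X$, such that for all $g\in G$ and
$A\in\mathcal S$ we have $gA\in\mathcal S$, and $\mu(A)=0$ implies $\mu(gA)=0$.
We call $\mu$
\begin{enumerate}
\item \emph{invariant}, if $\mu(gA)=\mu(A)$ for all $g\in G$ and $A\in\mathcal S$;
\item \emph{maximal invariant}, if it is invariant and no proper extension of it is
an invariant $G$-measure;
\item \emph{universal}, if every subset of $X$ is in $\mathcal S$.
\end{enumerate}
\end{definition}

Given $\mu$, a set is \emph{measurable} if it is in $\mathcal S$, \emph{positive} if
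it is measurable and of non-zero measure, and \emph{null} if it is contained in a
set of measure zero. Note that a \emph{non-null} set need not be measurable. The
null sets form a $G$-invariant $\sigma$-ideal, to which the phrase `almost every'
refers. The measure is \emph{complete} if all null sets are measurable.

We use $\sigma$-finiteness through the following two facts.
\begin{itemize}
\item[(C1)] Any family of pairwise disjoint positive sets is countable.
\item[(C2)] Any family $\mathcal F$ of measurable sets has a countable subfamily
whose union $B$ is such that $A\setminus B$ is null for every $A\in\mathcal F$.
\end{itemize}
To derive (C2) from (C1), consider a maximal family of pairwise disjoint positive
sets, each contained in some member of~$\mathcal F$.

\subsection{Null-maximal measures}

\begin{definition}
A $G$-measure is \emph{null-maximal} if it is complete, and for every non-null
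$A\subseteq X$ there is a countable $K\subseteq G$ such that $KA$ contains a
positive set.
\end{definition}

The name is explained by Marczewski's method of adding null sets \cite{Szp35}.

\begin{lemma}\label{lem:marczewski}
A $G$-measure $\mu$ that is not null-maximal has a proper extension to a $G$-measure
$\mu'$, which is invariant if $\mu$ is. Hence every maximal invariant measure is
null-maximal.
\end{lemma}

\begin{proof}
If $\mu$ is incomplete, put $A=\emptyset$. Otherwise, choose a non-null $A$ such
that $KA$ contains no positive set for any countable $K\subseteq G$. Let
$\mathcal J$ consist of all subsets of sets $KA\cup N$, where $K\subseteq G$ is
countable and $\mu(N)=0$. This is a $G$-invariant $\sigma$-ideal. It has no positive
member, because $B\subseteq KA\cup N$ implies $B\setminus N\subseteq KA$.

The sets $B\sd J$, for $B$ measurable and $J\in\mathcal J$, form a $G$-invariant
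$\sigma$-algebra. Put $\mu'(B\sd J)=\mu(B)$. Since measurable members of
$\mathcal J$ have measure zero, $\mu'$ is well defined and countably additive. It
extends $\mu$, its null ideal is $\mathcal J$, and it is invariant if $\mu$ is.
Finally, $\mathcal J$ has a member that is not $\mu$-measurable: some null set in
the first case, and $A$ in the second. So the extension is proper.
\end{proof}

\subsection{Almost invariant sets}

A set $A\subseteq X$ is \emph{almost invariant} if $gA\sd A$ is null for every
$g\in G$. Equivalently, for each $g$, almost every $x$ satisfies
$x\in A\iff gx\in A$. The almost invariant sets form a $\sigma$-algebra containing
the null sets.

\begin{lemma}\label{lem:hull}
Let $\mu$ be a null-maximal $G$-measure.
\begin{enumerate}
\item For every $A\subseteq X$ there is a countable subgroup $K$ of $G$ such that
$KA$ is measurable and almost invariant.
\item Every almost invariant set is measurable.
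\end{enumerate}
\end{lemma}

\begin{proof}
Take a maximal family of pairwise disjoint positive sets, each covered by countably
many sets $gA$. By (C1) it is countable. So its union $B$ is measurable, and
$B\subseteq KA$ for some countable subgroup~$K$. For each $g\in G$, the set
$gB\setminus B$ is measurable, disjoint from $B$, and contained in $gKA$, so by
maximality it is null. The same holds for $g^{-1}$, so $B$ is almost invariant.

Suppose that $A\setminus B$ were non-null. Then $L(A\setminus B)$ would contain a
positive set $C$, for some countable $L\subseteq G$. Now
$C\cap B\subseteq\bigcup_{l\in L}(B\setminus lB)$, which is null. So $C\setminus B$
would be a positive subset of $LA$ disjoint from $B$, contrary to maximality.

Thus $A\setminus B$ is null, and so is
$KA\setminus B\subseteq K(A\setminus B)\cup(KB\setminus B)$. As $\mu$ is complete,
(1) follows. If $A$ is almost invariant then $KA\setminus A$ is null, and this
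gives~(2).
\end{proof}

\section{Reduction to countable classes}\label{sec:reduction}

In this section we show that a sufficiently rich group has no null-maximal measure.
The main step is proposition~\ref{prop:shrink}.

\subsection{Separated sets of transformations}

\begin{definition}\label{def:sep}
Let $\mu$ be a $G$-measure. A set $H\subseteq G$ is \emph{separated} (for $\mu$) if
there are a non-null set $Z\subseteq X$ and null sets $N_h$ ($h\in H$) such that
\begin{equation}\label{e:sep}
hz\neq h'z\quad\text{whenever $h,h'\in H$ are distinct and }
z\in Z\setminus(N_h\cup N_{h'}).
\end{equation}
\end{definition}

Observe that an exceptional set is attached to each element of $H$, and not to each
pair. A subgroup that acts freely on $X$ is separated for every $G$-measure.

\subsection{The set $W$}\label{ss:W}

Until the end of \S\ref{ss:shrink}, we assume that \emph{$\mu$ is a null-maximal
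$G$-measure and $H\subseteq G$ is a separated set with $|H|=|G|$.} We fix $Z$ and
the $N_h$ as in definition~\ref{def:sep}, and a bijection $b:H\to G$. Using
lemma~\ref{lem:hull}, we also fix a countable subgroup $K_0$ such that
\[
W=K_0Z
\]
is almost invariant. Of course $Z\subseteq W$.

\subsection{Ample equivalence relations}

\begin{definition}
An equivalence relation $E$ on $X$ is \emph{ample} if for each $g\in G$ we have
$x\E gx$ for almost every $x\in X$.
\end{definition}

No measurability is required of $E$. The relation $X\times X$ is ample. Since the
exceptional null set depends on $g$, the classes of an ample relation can be much
smaller than the orbits of~$G$. Any union of classes of an ample relation is almost
invariant, and so measurable by lemma~\ref{lem:hull}.

A small class may be mapped into itself by very many elements of $G$, too many for a
closure argument. We use $H$ to attach to each class a set of transformations that
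is no larger than the class, but that almost always contains any given one.

\begin{lemma}\label{lem:code}
Let $E$ be ample. There are sets $G_Y\subseteq G$, one for each $E$-class $Y$, such
that
\begin{enumerate}
\item $|G_Y|\leq|Y\times Y|$ for every $Y$;
\item for each $g\in G$, we have $g\in G_{[x]_E}$ for almost every $x\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
G_Y=\{b(h): h\in H,\text{ and }hz\in Y\text{ for some }
z\in(Y\cap Z)\setminus N_h\}.
\]
By \eqref{e:sep}, for each $z\in Y\cap Z$ and $y\in Y$ there is at most one
$h\in H$ with $z\notin N_h$ and $hz=y$. This proves~(1).

For (2), let $g=b(h)$. Let $N$ be the set of all $z\in X$ such that $z\in N_h$, or
$z\E kz$ fails for some $k\in K_0\cup\{h\}$. Since $E$ is ample, $N$ is null, and
hence so is $K_0N$. Take any $x\in W\setminus K_0N$, and write $x=kz$ with
$k\in K_0$ and $z\in Z$. Then $z\notin N$. So $z\notin N_h$, and both $z$ and $hz$
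lie in $[x]_E$. Therefore $g\in G_{[x]_E}$.
\end{proof}

\subsection{Shrinking the classes}\label{ss:shrink}

Filtering a space by small sets that are closed under more and more transformations
is a classical way to produce almost invariant sets; see, e.g.,
\cite{Hul62,KO50}. It works when small sets are null. We will filter all the classes
at once, and use null-maximality to deal with the part of the space where the small
sets fail to be null.

\begin{proposition}\label{prop:shrink}
Let $E$ be ample, and let $U=\{x\in W:[x]_E\text{ is uncountable}\}$. Then there is
an ample $E'\subseteq E$ such that $|[x]_{E'}|<|[x]_E|$ for every $x\in U$.
\end{proposition}

\begin{proof}
The set $U$ is the intersection of $W$ with a union of $E$-classes, so it is almost
invariant. Let $\mathcal Y$ be the set of $E$-classes that meet $U$. They are all
uncountable.

Consider one $Y\in\mathcal Y$, and put $\kappa=|Y|$. By lemma~\ref{lem:code}(1), we
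can choose enumerations, possibly with repetitions,
\[
Y=\{y_\xi:\xi<\kappa\},\qquad G_Y\cup\{1\}=\{g^Y_\xi:\xi<\kappa\}.
\]
For $\alpha<\kappa$, let $\Gamma^Y_\alpha$ be the subgroup of $G$ generated by
$\{g^Y_\xi:\xi\leq\alpha\}$, and put
\[
Y_\alpha=Y\cap\Gamma^Y_\alpha\{y_\xi:\xi\leq\alpha\}.
\]
The $Y_\alpha$ increase with $\alpha$, their union is $Y$, and
\begin{equation}\label{e:small}
|Y_\alpha|\leq|\alpha|+\aleph_0<|Y|.
\end{equation}
For $x\in Y$, let $t(x)$ be the least $\alpha$ with $x\in Y_\alpha$. For
$g\in G_Y$, let $\xi(g,Y)$ be the least $\xi$ with $g=g^Y_\xi$.

Having done this for every $Y\in\mathcal Y$, define for each $g\in G$
\[
A_g=\bigcup\{Y_{\xi(g,Y)}:Y\in\mathcal Y,\ g\in G_Y\}.
\]

\Claim1 Let $g\in G$. For almost every $x\in U$, if $x\notin A_g$ and
$gx\notin A_g$ then $t(gx)=t(x)$.

\pfclaim By ampleness and lemma~\ref{lem:code}(2), for almost every $x\in U$ the
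class $Y=[x]_E$ satisfies $gx\in Y$ and $g\in G_Y$. Take such an $x$, with
$x,gx\notin A_g$. Then $\alpha=t(x)$ and $\beta=t(gx)$ both exceed $\xi(g,Y)$. So
$g\in\Gamma^Y_\alpha$, whence $gx\in Y_\alpha$ and $\beta\leq\alpha$. Likewise
$g^{-1}\in\Gamma^Y_\beta$, whence $x\in Y_\beta$ and $\alpha\leq\beta$. This proves
the claim.

\Claim2 For each $g\in G$ there is a measurable almost invariant set
$B_g\supseteq A_g$ such that $|B_g\cap Y|<|Y|$ for every $Y\in\mathcal Y$.

\pfclaim By lemma~\ref{lem:hull}, there is a countable subgroup $K$ such that $KA_g$
is measurable and almost invariant. Put
\[
B_g=\{kx:k\in K,\ x\in A_g,\ x\E kx\}.
\]
Then $A_g\subseteq B_g\subseteq KA_g$. The set $KA_g\setminus B_g$ is contained in
$\bigcup_{k\in K}k\{x:\text{not }x\E kx\}$, which is null. So $B_g$ is measurable
and almost invariant. For $Y\in\mathcal Y$ we have
$B_g\cap Y\subseteq K(A_g\cap Y)$, and $|A_g\cap Y|<|Y|$ by \eqref{e:small}. Since
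$K$ is countable and $Y$ is not, $|B_g\cap Y|<|Y|$. This proves the claim.

\medskip

By (C2), we can select sets $B^0,B^1,\ldots$ from among the $B_g$ so that, writing
$B=\bigcup_{n<\omega}B^n$, every $B_g\setminus B$ is null. In particular,
\begin{equation}\label{e:AgB}
A_g\setminus B\text{ is null for every }g\in G.
\end{equation}
Define a function $f$ on $X$ by
\[
f(x)=
\begin{cases}
(0,0),&\text{if }x\notin U,\\
(1,n),&\text{if $x\in U\cap B$ and $n$ is least with }x\in B^n,\\
(2,t(x)),&\text{if }x\in U\setminus B.
\end{cases}
\]
(We keep the $B^n$ apart because $|Y|$ may have countable cofinality, in which case
$B\cap Y$ need not be smaller than~$Y$.)

Fix $g\in G$. As $U$ and the $B^n$ are almost invariant, for almost every $x$ the
points $x$ and $gx$ belong to exactly the same ones of these sets. So $f(gx)=f(x)$
for almost every $x\notin U\setminus B$. For almost every $x\in U\setminus B$ we
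have $gx\in U\setminus B$, and also $x,gx\notin A_g$, because $A_g\setminus B$ and
$g^{-1}(A_g\setminus B)$ are null by \eqref{e:AgB}. Claim~1 now gives $f(gx)=f(x)$
for almost every $x\in U\setminus B$ as well.

It follows that the equivalence relation
\[
E'=\{(x,y)\in E:f(x)=f(y)\}
\]
is ample. If $x\in U$ and $Y=[x]_E$, then $[x]_{E'}$ is contained either in some
$B^n\cap Y$ or in $Y_{t(x)}$. By claim~2 and \eqref{e:small}, it has smaller
cardinality than~$Y$.
\end{proof}

\begin{corollary}\label{cor:countable}
There is an ample $E$ such that $\{z\in Z:[z]_E\text{ is countable}\}$ is non-null.
\end{corollary}

\begin{proof}
Let $E_0=X\times X$, and obtain $E_{n+1}$ from $E_n$ by
proposition~\ref{prop:shrink}. There is no infinite decreasing sequence of
cardinals, so for each $x\in W$ some $[x]_{E_n}$ is countable. Hence the non-null
set $Z\subseteq W$ is the union of the sets
$\{z\in Z:[z]_{E_n}\text{ is countable}\}$ for $n<\omega$, and one of them is
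non-null.
\end{proof}

\subsection{The extension theorem}

\begin{theorem}\label{thm:ext}
Let $G$ be an uncountable group of permutations of $X$, and let $\mu$ be a
$G$-measure. Suppose that $G$ has a separated subset of cardinality $|G|$. Then
$\mu$ is not null-maximal. In particular, if $\mu$ is invariant then it has a proper
invariant extension.
\end{theorem}

\begin{proof}
Suppose that $\mu$ is null-maximal, and adopt the notation of \S\ref{ss:W}. Take
$E$ from corollary~\ref{cor:countable}. On the union of the countable $E$-classes,
choose a function $e$ into $\omega$ that is one-to-one on each class. For some
$i<\omega$, the set
\[
D=\{z\in Z:[z]_E\text{ is countable and }e(z)=i\}
\]
is non-null. It has at most one point in each class.

Let $h\in H$. Almost every $z\in D$ satisfies $z\notin N_h$ and $z\E hz$. So there
is $j(h)<\omega$ for which
\[
D_h=\{z\in D\setminus N_h: z\E hz\text{ and }e(hz)=j(h)\}
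\]
is non-null. Since $H$ is uncountable, $j$ is constant on an uncountable set
$H'\subseteq H$. If $h,h'\in H'$ and $z\in D_h\cap D_{h'}$, then $hz$ and $h'z$ are
in the same class and have the same value under $e$. So $hz=h'z$, and $h=h'$ by
\eqref{e:sep}.

Thus the $D_h$ for $h\in H'$ are pairwise disjoint subsets of $D$, and so the sets
$\bigcup_{z\in D_h}[z]_E$ are pairwise disjoint too. They are non-null, and they
are measurable by lemma~\ref{lem:hull}(2). This contradicts (C1). The last assertion
follows by lemma~\ref{lem:marczewski}.
\end{proof}

\section{Groups containing many translations}\label{sec:translations}

\subsection{First applications}

Theorem~\ref{thm:ext} allows a freely acting group to be enlarged by arbitrary
permutations, so long as its cardinality does not grow.

\begin{corollary}\label{cor:Rn}
Let $n\geq1$, and let $G$ be any group of Borel automorphisms of $\R^n$ containing
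$\cont$ translations. Then every non-zero $\sigma$-finite $G$-invariant measure on
$\R^n$ has a proper $G$-invariant extension.
\end{corollary}

\begin{proof}
There are only $\cont$ Borel maps, and distinct translations differ at every point.
So the translations in $G$ form a separated set of cardinality $|G|$.
\end{proof}

Hence Lebesgue measure has no maximal extension invariant under all
volume-preserving homeomorphisms. The same goes for the volume-preserving $C^k$
diffeomorphisms, real-analytic diffeomorphisms, or Borel automorphisms.

In the same way, let $\Gamma$ be an uncountable group, and let $G$ be generated by
the left translations, the right translations, inversion, and any $|\Gamma|$ further
permutations of~$\Gamma$. The left translations form a separated set of cardinality
$|G|$, so there is no maximal invariant $G$-measure on~$\Gamma$.

\subsection{The cardinality hypothesis}

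In Ciesielski's theorem on rational maps \cite{Cie90}, an \emph{uncountable} family
of almost everywhere different maps is enough. One might hope for the same in
theorem~\ref{thm:ext}, at least for Borel maps. The next example rules this out.

\begin{example}\label{eg:sym}
Let $|S|=\aleph_1$, and let $G$ be the group of all permutations of $S$. It has an
uncountable subgroup acting freely. Let $\mu$ give measure $0$ to the countable
subsets of $S$ and measure $1$ to their complements. Any other subset is uncountable
with uncountable complement, and $G$ permutes these subsets transitively. So a
proper invariant extension of $\mu$ would give all of them one and the same
measure~$r$. But $S$ can be partitioned into two such sets and also into three,
giving $2r=1=3r$. Hence $\mu$ is maximal invariant.

Under Martin's axiom and $\cont>\aleph_1$, we can take $S\subseteq[0,1]$ with every
subset of $S$ relatively Borel \cite{MS70}. Then any permutation $\sigma$ of $S$
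extends to a Borel automorphism of $\R$. For, $\sigma$ and $\sigma^{-1}$ extend to
Borel maps $u,v:[0,1]\to[0,1]$ by \cite[12.2]{Kec95}, and $u$ takes the Borel set
$\{x:vux=x\}$ bijectively to $\{y:uvy=y\}$. The complements of these two sets in
$\R$ are uncountable Borel sets, and so are Borel isomorphic \cite[15.6]{Kec95}.
Therefore $A\mapsto\mu(A\cap S)$ is a maximal invariant measure for the group of
all Borel automorphisms of $\R$ that map $S$ onto itself. Yet this group has an
uncountable separated subset.
\end{example}

\section{Maximal extensions for Souslin groups}\label{sec:souslin}

We now consider extensions of a Borel measure. In this section, $X$ is a Polish
space with a complete metric $d\leq1$, and $G$ is a group of Borel automorphisms
of~$X$. So $|G|\leq\cont$. We fix a $G$-measure $\lambda$ whose domain is the Borel
$\sigma$-algebra, and a Borel probability measure $m$ with the same null sets. We do
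not assume $\lambda$ to be invariant until \S\ref{ss:main}.

\subsection{Souslin groups}

Let $L$ be the space of Borel maps $X\to X$, identified when they agree
$\lambda$-almost everywhere, with the metric
\[
\rho(f,f')=\int d(fx,f'x)\,dm(x).
\]
It is separable, and convergence in $L$ is convergence in $m$-measure.

\begin{definition}
\begin{enumerate}
\item $G$ is \emph{Souslin} if there are a Polish space $P$ and a continuous map
$\pi:P\to L$ whose range is the image of $G$ in~$L$.
\item A countable subgroup $K$ of $G$ \emph{exhausts} $G$ if for each $g\in G$ we
have $gx\in Kx$ for $\lambda$-almost every~$x$. If there is such a subgroup, $G$ is
\emph{essentially countable.}
\end{enumerate}
\end{definition}

\begin{example}
Suppose that $G$ consists of the transformations given by a Borel action of a Polish
group $P$. For each $f\in L$, the function $p\mapsto\int d(px,fx)\,dm(x)$ is Borel,
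by Fubini's theorem. As $L$ is separable, the natural map $P\to L$ is Borel. So it
is continuous for some finer Polish topology on $P$ \cite[13.11]{Kec95}, and $G$ is
Souslin. The same argument applies to Borel subgroups of~$P$.

This covers countable groups and Lie groups. It also covers the groups of
volume-preserving homeomorphisms, volume-preserving diffeomorphisms, or
symplectomorphisms of a manifold, and all their Borel subgroups.
\end{example}

\subsection{A perfect separated set}

The next proposition is proved by a Cantor scheme in the style of Mycielski
\cite{Myc64}. Its limit maps lie in $G$ only up to null sets, which is why we
allowed the sets $N_h$ in definition~\ref{def:sep}.

\begin{proposition}\label{prop:perfect}
Suppose that $G$ is Souslin and not essentially countable. Then $G$ has a subset of
cardinality $\cont$ that is separated for every $G$-measure extending~$\lambda$.
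\end{proposition}

\begin{proof}
Take $\pi:P\to L$ as in the definition, with a complete metric on $P$. For each
$p\in P$ choose $g_p\in G$ representing $\pi(p)$. No countable subgroup exhausts
$G$, so we can choose $p_\xi\in P$ by recursion on $\xi<\omega_1$ in such a way that
the Borel set
\[
B_\xi=\{x:g_{p_\xi}x\neq g_{p_\eta}x\text{ for all }\eta<\xi\}
\]
is positive. The $p_\xi$ are then pairwise distinct, and
\begin{equation}\label{e:differ}
g_{p_\xi}x\neq g_{p_\eta}x\quad\text{whenever $\xi\neq\eta$ and }
x\in B_\xi\cap B_\eta.
\end{equation}

Let $M$ be the measure algebra of $m$, with the metric $m(A\sd B)$. The space
$P\times M$ is separable and metrisable. So by discarding countably many indices, we
obtain an uncountable $I\subseteq\omega_1$ such that for each $\xi\in I$, every
neighbourhood of $(p_\xi,B_\xi)$ contains $(p_\eta,B_\eta)$ for uncountably many
$\eta\in I$.

We will choose an index $\xi(s)\in I$ for each finite binary sequence $s$, and
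numbers $\delta_n>0$ for $n<\omega$. We abbreviate $p_{\xi(s)}$, $g_{p_{\xi(s)}}$,
$B_{\xi(s)}$ to $p_s$, $g_s$, $B_s$. Begin with any $\xi(\emptyset)\in I$, and put
$\delta_0=1$ and $c=m(B_\emptyset)>0$.

Suppose that $\delta_n$ and the $\xi(s)$ for $s$ of length $n$ have been chosen. By
the property of $I$ and the continuity of $\pi$, we can choose distinct
$\xi(s0),\xi(s1)\in I$ for each such $s$, so that $p_{s0}$ and $p_{s1}$ are within
$2^{-n}$ of $p_s$, and the set
\[
R_n=\bigcup_{s\in2^n}\;\bigcup_{i<2}
\Big((B_s\setminus B_{si})\cup\{x:d(g_{si}x,g_sx)>\delta_n\}\Big)
\]
has $m(R_n)<2^{-n-3}c$. By \eqref{e:differ}, we can then choose $\delta_{n+1}$ with
$0<\delta_{n+1}\leq\delta_n/2$ so small that
\[
R'_n=\bigcup_{s\in2^n}\{x\in B_{s0}\cap B_{s1}:d(g_{s0}x,g_{s1}x)<5\delta_{n+1}\}
\]
has $m(R'_n)<2^{-n-3}c$. This completes the construction. The Borel set
\[
Z=B_\emptyset\setminus\bigcup_{n<\omega}(R_n\cup R'_n)
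\]
has $m(Z)\geq c/2$, and it is contained in every $B_s$.

Let $a\in2^\omega$ and $x\in Z$. Writing $a|n$ for the first $n$ terms of $a$, we
have $d(g_{a|n+1}x,g_{a|n}x)\leq\delta_n$ for all~$n$. So the limit
$\varphi_a(x)=\lim_ng_{a|n}x$ exists, and
$d(\varphi_a(x),g_{a|n}x)\leq2\delta_n$. If $a\neq a'$, and their longest common
initial segment $s$ has length $n$, then
\begin{equation}\label{e:apart}
d(\varphi_a(x),\varphi_{a'}(x))\geq d(g_{s0}x,g_{s1}x)-4\delta_{n+1}
\geq\delta_{n+1}>0.
\end{equation}

The sequence $(p_{a|n}:n<\omega)$ converges to some $q\in P$. Put $h_a=g_q$. Since
$\pi$ is continuous, $g_{a|n}$ converges to $h_a$ in measure. On $Z$ it converges
pointwise to $\varphi_a$. Hence the Borel set
\[
N_a=\{x\in Z:h_ax\neq\varphi_a(x)\}
\]
has $\lambda(N_a)=0$. By \eqref{e:apart}, $h_ax\neq h_{a'}x$ whenever $a\neq a'$ and
$x\in Z\setminus(N_a\cup N_{a'})$. In particular the $h_a$ are pairwise distinct.
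For any extension of $\lambda$, the set $Z$ is non-null and the $N_a$ are null. So
$\{h_a:a\in2^\omega\}$ is as required.
\end{proof}

\subsection{Maximal extensions are universal}

\begin{theorem}\label{thm:universal}
Suppose that $G$ is Souslin, and let $\mu$ be a null-maximal $G$-measure
extending~$\lambda$. Then $G$ is essentially countable and $\mu$ is universal.
\end{theorem}

\begin{proof}
If $G$ were not essentially countable, proposition~\ref{prop:perfect} would provide
a separated subset of cardinality $\cont=|G|$, contradicting theorem~\ref{thm:ext}.
So some countable subgroup $K$ exhausts~$G$. Every union of $K$-orbits is then
almost invariant, and so is $\mu$-measurable by lemma~\ref{lem:hull}(2).

Choose one point from each $K$-orbit. Let $T$ be the set of chosen points, and let
$r(x)$ be the chosen point of $Kx$. Take Borel sets $O_n$ ($n<\omega$) that separate
the points of $X$. Each $r^{-1}(O_n)$ is a union of $K$-orbits, so
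\[
T=\{x:r(x)=x\}=X\setminus\bigcup_{n<\omega}\big(O_n\sd r^{-1}(O_n)\big)
\]
is $\mu$-measurable. Any $C\subseteq T$ is equal to $T\cap KC$, and so is
$\mu$-measurable too. Finally, an arbitrary $A\subseteq X$ is the countable union
$\bigcup_{k\in K}k(T\cap k^{-1}A)$, and is therefore $\mu$-measurable.
\end{proof}

\subsection{Existence of maximal extensions}\label{ss:main}

It remains to decide when a universal invariant extension exists. As we are now
down to a countable group, this needs only a form of Vitali's argument. See
\cite{KZ91} for much more on countable groups.

\begin{definition}
$G$ \emph{has a fundamental domain} if there are a countable subgroup $K$ exhausting
$G$ and a Borel set $T$ such that $|Kx\cap T|=1$ for $\lambda$-almost every~$x$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\lambda$ be a non-zero $\sigma$-finite Borel measure on a Polish space $X$, and
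let $G$ be a Souslin group of $\lambda$-preserving Borel automorphisms of~$X$. Then
every maximal invariant extension of $\lambda$ is universal, and the following are
equivalent:
\begin{enumerate}
\item $\lambda$ has a maximal invariant extension;
\item $G$ has a fundamental domain, and $\lambda$ extends to some measure defined on
all subsets of~$X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mu$ be a maximal invariant extension of $\lambda$. By
lemma~\ref{lem:marczewski} and theorem~\ref{thm:universal}, $\mu$ is universal and
some countable subgroup $K$ exhausts~$G$. To complete the proof of
$1\Rightarrow2$, we need a Borel set $T$ as in the definition. We first show that
\begin{equation}\label{e:finite}
\text{if $C$ is Borel and $\lambda(C)<\infty$, then $Kx\cap C$ is finite for
$\lambda$-almost every $x$.}
\end{equation}
The set $C'=\{x\in C:Kx\cap C\text{ is infinite}\}$ is Borel. Partition it into sets
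$D_j$ ($j<\omega$), each having exactly one point in every $K$-orbit that
meets~$C'$. For each $j$, we can cut $D_0$ into countably many pieces that are
carried by elements of $K$ onto a partition of $D_j$. As $\mu$ is universal and
invariant, $\mu(D_j)=\mu(D_0)$. But $\sum_j\mu(D_j)=\lambda(C')<\infty$. So
$\lambda(C')=0$, whence $\lambda(KC')=0$, and this is \eqref{e:finite}.

Cover $X$ by Borel sets $C_n$ ($n<\omega$) of finite measure, and fix a Borel linear
order on $X$. By \eqref{e:finite}, for almost every $x$ the orbit $Kx$ meets each
$C_n$ in a finite set. From each such orbit, select its least point in the first
$C_n$ that it meets. Since $K$ is countable, the set $T$ of selected points is
Borel. So $G$ has a fundamental domain.

For $2\Rightarrow1$, take $K$ and $T$ as in the definition, and let $\nu$ extend
$\lambda$ to all subsets of~$X$. The set $X_0=\{x:|Kx\cap T|=1\}$ is Borel and
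$K$-invariant, and its complement is null. We may replace $T$ by $T\cap X_0$. Define
\[
\mu(A)=\int_T|A\cap Kx|\,d\nu(x)\qquad(A\subseteq X),
\]
where the integrand is $\infty$ if $A\cap Kx$ is infinite. This is a measure on all
subsets of~$X$. Enumerate $K$ as $k_0,k_1,\ldots$, and put
$T_n=\{x\in T:k_nx\neq k_jx\text{ for all }j<n\}$. The Borel sets $k_nT_n$
partition $X_0$. So for Borel $A$,
\[
\mu(A)=\sum_n\nu(T_n\cap k_n^{-1}A)=\sum_n\lambda(k_nT_n\cap A)=\lambda(A).
\]
Thus $\mu$ extends $\lambda$.

Now let $g\in G$. The Borel set $N=\{x:gx\notin Kx\}$ and its image $gN$ have
measure zero. If $A$ is disjoint from $N$, then $g$ maps $A\cap Kx$ bijectively onto
$gA\cap Kx$ for every $x$, so $\mu(gA)=\mu(A)$. The same equality follows for
arbitrary~$A$. Hence $\mu$ is invariant, and being universal, it is maximal
invariant.
\end{proof}

Recall that $G$ is \emph{ergodic} if every almost invariant Borel set is null or has
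null complement.

\begin{corollary}\label{cor:none}
Let $\lambda$ and $G$ be as in theorem~\ref{thm:main}. Then $\lambda$ has no maximal
invariant extension in either of the following cases:
\begin{enumerate}
\item $\lambda$ is atomless and $G$ is ergodic;
\item $\lambda$ is finite, and some countable subgroup of $G$ has infinite orbits on
a positive set.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that there is such an extension, and take $K$ and $T$ from the proof of
$1\Rightarrow2$. In case~1, split $T$ into two positive Borel sets $T',T''$. Then
$KT'$ and $KT''$ are disjoint, positive and almost invariant, contrary to
ergodicity. In case~2, almost every point has a finite $K$-orbit, by
\eqref{e:finite} with $C=X$. But for any countable subgroup $K'$ we have
$K'x\subseteq Kx$ for almost every $x$, and again we have a contradiction.
\end{proof}

\subsection{Final remarks}

Both outcomes allowed by theorem~\ref{thm:main} occur. The integer translations of
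$\R$ have a fundamental domain, so for them the existence of a maximal invariant
extension of Lebesgue measure is equivalent to the existence of a universal
extension. For an irrational rotation of the circle, corollary~\ref{cor:none} shows
outright that there is none.

It matters in theorem~\ref{thm:universal} that $\mu$ measures the Borel sets. If
$\cont$ is real-valued measurable, then the rational translations of $\R$ have a
maximal invariant $\sigma$-finite measure that is not universal \cite{KZ91}.

The extensions that we construct only add null sets. They therefore retain any law
of the form $\mu(gA)=\gamma(g)\mu(A)$, as considered in \cite{Cie90}. So
theorems~\ref{thm:ext} and~\ref{thm:universal} apply equally to measures that are
maximal subject to such a law, or maximal among all $G$-measures.

\section{Conclusion}\label{sec:conc}

For Souslin groups, invariance never halts the extension of a Borel measure before
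all sets are measured, and Sierpi\'nski's question has a negative answer in ZFC
whenever the group has no fundamental domain. The Souslin hypothesis was used only
to find a large separated set, in proposition~\ref{prop:perfect}. We do not know
whether it is needed. The measure in example~\ref{eg:sym} does not decide this, as
it does not measure all Borel sets.

\begin{problem}
Let $G$ be an arbitrary group of Borel automorphisms of $\R^n$ preserving Lebesgue
measure. Does ZFC prove that every maximal $G$-invariant extension of Lebesgue
measure is universal?
\end{problem}

Our extensions leave the measure algebra unchanged. For the group of all isometries,
Zakrzewski \cite{Zak96} showed that it too can always be enlarged.

\begin{problem}
In corollary~\ref{cor:Rn}, can the extension be chosen to have a strictly larger
measure algebra?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BK29}
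S.~Banach and C.~Kuratowski, \emph{Sur une g\'en\'eralisation du probl\`eme de la
mesure}, Fund. Math. \textbf{14} (1929), 127--131.

\bibitem{Cie89}
K.~Ciesielski, \emph{How good is Lebesgue measure?}, Math. Intelligencer
\textbf{11} (1989), no.~2, 54--58.

\bibitem{Cie90}
K.~Ciesielski, \emph{Algebraically invariant extensions of $\sigma$-finite measures
on Euclidean space}, Trans. Amer. Math. Soc. \textbf{318} (1990), 261--273.

\bibitem{CP85}
K.~Ciesielski and A.~Pelc, \emph{Extensions of invariant measures on Euclidean
spaces}, Fund. Math. \textbf{125} (1985), 1--10.

\bibitem{Hul62}
A.~Hulanicki, \emph{Invariant extensions of the Lebesgue measure}, Fund. Math.
\textbf{51} (1962/63), 111--115.

\bibitem{KO50}
S.~Kakutani and J.~C. Oxtoby, \emph{Construction of a non-separable invariant
extension of the Lebesgue measure space}, Ann. of Math. \textbf{52} (1950),
580--590.

\bibitem{Kec95}
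A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in
Mathematics, vol.~156, Springer, New York, 1995.

\bibitem{Kha77}
A.~B. Kharazishvili, \emph{On Sierpi\'nski's problem concerning strict extendibility
of an invariant measure}, Soviet Math. Dokl. \textbf{18} (1977), 71--74.

\bibitem{Kha05}
A.~B. Kharazishvili, \emph{On absolutely negligible sets in uncountable solvable
groups}, Georgian Math. J. \textbf{12} (2005), 255--260.

\bibitem{KZ91}
A.~Krawczyk and P.~Zakrzewski, \emph{Extensions of measures invariant under
countable groups of transformations}, Trans. Amer. Math. Soc. \textbf{326} (1991),
211--226.

\bibitem{MS70}
D.~A. Martin and R.~M. Solovay, \emph{Internal Cohen extensions}, Ann. Math. Logic
\textbf{2} (1970), 143--178.

\bibitem{Myc64}
J.~Mycielski, \emph{Independent sets in topological algebras}, Fund. Math.
\textbf{55} (1964), 139--147.

\bibitem{Pel84}
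A.~Pelc, \emph{The nonexistence of maximal invariant measures on abelian groups},
Proc. Amer. Math. Soc. \textbf{92} (1984), 55--57.

\bibitem{Pkh58}
Sh.~S. Pkhakadze, \emph{On the theory of Lebesgue measure} (in Russian), Trudy
Tbiliss. Mat. Inst. \textbf{25} (1958).

\bibitem{Sol71}
R.~M. Solovay, \emph{Real-valued measurable cardinals}, Axiomatic Set Theory, Proc.
Sympos. Pure Math., vol.~13, part~1, Amer. Math. Soc., 1971, pp.~397--428.

\bibitem{Szp35}
E.~Szpilrajn (Marczewski), \emph{Sur l'extension de la mesure lebesguienne}, Fund.
Math. \textbf{25} (1935), 551--558.

\bibitem{Zak90}
P.~Zakrzewski, \emph{Extensions of isometrically invariant measures on Euclidean
spaces}, Proc. Amer. Math. Soc. \textbf{110} (1990), 325--331.

\bibitem{Zak96}
P.~Zakrzewski, \emph{Extending isometrically invariant measures on
$\R^n$: a solution to Ciesielski's query}, Real Anal. Exchange \textbf{21}
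(1995/96), 582--589.

\end{thebibliography}

\end{document}
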